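\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\title{Global large strong solutions to the full compressible Navier--Stokes equations with Chapman--Enskog transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the three-dimensional Cauchy problem for a viscous heat-conducting ideal gas whose viscosity and conductivity depend on the temperature as in kinetic theory. Hard spheres, Maxwell molecules and all inverse power laws between them are included. We prove that every $H^3$ profile with positive density and temperature generates a global strong solution once the Knudsen number is large enough. The Mach number and the relative oscillations of density and temperature are unrestricted. The main step is global regularity, for arbitrary data, of the quasilinear parabolic system governing the initial layer. It follows from an $L^p$ estimate of the velocity gradient, with $p>3$, weighted by the reciprocal of the viscosity.
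\end{abstract}

\section{Introduction}

The density $\rho$, velocity $u$ and absolute temperature $\theta$ of an ideal gas in $\R^3$ obey
\begin{equation}\label{nsf}
\begin{cases}
\rho_t+\dv(\rho u)=0,\\
\rho(u_t+u\cdot\nabla u)+\nabla P=\dv\big(\mu(\theta)S(\nabla u)\big),\\
c_v\rho(\theta_t+u\cdot\nabla\theta)+P\dv u=\dv(\kappa(\theta)\nabla\theta)+\mu(\theta)S(\nabla u):\nabla u.
\end{cases}
\end{equation}
Here $P=\rho\theta$ is the pressure and $c_v>0$ is a constant. For a monatomic gas the bulk viscosity vanishes and the conductivity is proportional to the viscosity:
\begin{equation}\label{const}
S(A)=A+A^\top-\tfrac23(\tr A)\mathbb I_3,\qquad \kappa(\theta)=fc_v\mu(\theta).
\end{equation}
The constant $f>0$ is the Eucken factor. The function $\mu$ is always assumed smooth and positive on $(0,\infty)$. We prescribe the far-field state
\begin{equation}\label{far}
(\rho,u,\theta)\to(\bar\rho,0,\bar\theta)\quad\text{as }|x|\to\infty,\qquad \bar\rho,\bar\theta>0.
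\end{equation}

For inverse power forces, the Chapman--Enskog expansion \cite{CC} gives $\mu$ proportional to $\theta^\alpha$. The parameters run from $\alpha=\frac12$, $f\approx2.522$ for hard spheres to $\alpha=1$, $f=\frac52$ for Maxwell molecules. In Sutherland's model, to first approximation, $\mu$ is proportional to $\theta^{3/2}/(\theta+s_0)$ and $f=\frac52$.

Global solutions near a constant state go back to Matsumura--Nishida \cite{MN}. For constant coefficients, Huang--Li \cite{HL} allowed large oscillations at small energy, and Wen--Zhu \cite{WZ} treated small mass with vacuum at infinity. Some restriction is necessary for constant coefficients, because smooth solutions can implode. This was shown by Merle--Rapha\"el--Rodnianski--Szeftel \cite{MRRS} for barotropic flows and by Gu--Huang \cite{GH} for the full system.

Much less is known if the viscosity depends on the temperature. The weak solutions of Feireisl--Novotn\'y \cite{FN} require a modified equation of state. Large data results in one dimension include those of Liu--Yang--Zhao--Zou \cite{LYZZ} for adiabatic exponent close to one and of Wang--Zhao \cite{WaZ} for small $|\alpha|$. The recent two-dimensional theorem of Lei--Song \cite{LS} has constant shear viscosity. In three dimensions, Giovangigli \cite{Gi} obtained estimates for small Mach number and small oscillations, and Yu--Zhang \cite{YZ} constructed global solutions for small initial gradients of velocity and temperature.

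Another route is to make the viscosity large through the far-field state. Following Yu \cite{Yu}, Huang--Li--Zhang \cite{HLZ} did this for isentropic flows with viscosities proportional to $\rho^\alpha$ and large $\bar\rho$. Li--Lu--Shang \cite{LLS} obtained a result of this type for temperature-dependent coefficients, with density and temperature comparable to large constants. Theirs is the closest earlier work known to us.

When the far-field temperature grows and the perturbation is kept fixed, however, the Mach number tends to zero and the viscosity becomes nearly uniform. This leaves the question whether a large viscosity still gives global regularity when the viscous heating is comparable to, or much larger than, the internal energy. We show that it does for the molecular models above.

We write $\int=\int_{\R^3}dx$, $(\nabla u)_{ij}=\partial_ju_i$, and
\[
\|\cdot\|_q=\|\cdot\|_{L^q(\R^3)},\qquad \|\cdot\|_X=\|\cdot\|_2+\|\cdot\|_6,\qquad H^m=H^m(\R^3).
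\]
A \emph{strong solution} on $[0,T]$ is a solution with $\inf\rho>0$, $\inf\theta>0$ and
\begin{equation}\label{class}
(\rho-\bar\rho,u,\theta-\bar\theta)\in C([0,T];H^3),\qquad (u,\theta-\bar\theta)\in L^2(0,T;H^4).
\end{equation}
In the main theorem the units are chosen so that $\bar\theta=\mu(\bar\theta)=1$.

\begin{theorem}\label{th1}
Let $\frac52\le f\le3$. Suppose that
\begin{equation}\label{data}
(\varrho_0-1,u_0,\theta_0-1)\in H^3,\qquad \inf\varrho_0>0,\qquad \underline\theta:=\inf\theta_0>0,
\end{equation}
and that
\begin{equation}\label{conc}
\mu\text{ is concave on }[\underline\theta,\infty).
\end{equation}
There are positive constants $\ep_0$ and $C$, depending only on $\mu,f,c_v$, $\inf\varrho_0$, $\underline\theta$ and the $H^3$ norm in \eqref{data}, with the following property. If $0<\bar\rho\le\ep_0$, then \eqref{nsf}--\eqref{far} has a unique global strong solution with initial data $(\bar\rho\varrho_0,u_0,\theta_0)$. It satisfies
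\begin{equation}\label{bounds}
C^{-1}\bar\rho\le\rho\le C\bar\rho,\qquad C^{-1}\le\theta\le C,\qquad |u|\le C
\end{equation}
in $\R^3\times[0,\infty)$, and $\|(\rho-\bar\rho,u,\theta-1)(t)\|_\infty\to0$ as $t\to\infty$.
\end{theorem}

For power laws the density need not be small.

\begin{theorem}\label{th2}
Let $\mu(\theta)=\theta^\alpha$ and assume \eqref{data}.

\noindent{\rm(i)} Let $0\le\alpha\le1$, $\frac52\le f\le3$ and $L>0$. The data $(\bar\rho\varrho_0,\bar\theta^{1/2}u_0,\bar\theta\theta_0)(x/L)$ generate a unique global strong solution whenever
\begin{equation}\label{Kn}
\bar\rho\,L\,\bar\theta^{\frac12-\alpha}\le\ep_0.
\end{equation}
{\rm(ii)} Let $\alpha>\frac12$, $f>0$, $\bar\rho>0$ and $\phi_0\in H^3$ be arbitrary. The data $(\bar\rho\varrho_0,u_0,\bar\theta+\phi_0)$ generate a unique global strong solution for all sufficiently large $\bar\theta$.
\end{theorem}

\begin{remark}
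In Theorems \ref{th1} and \ref{th2}{\rm(i)}, the initial values of $\sup\rho/\inf\rho$, $\sup\theta/\inf\theta$ and $\sup(|u|/\sqrt\theta)$ are arbitrary. To our knowledge, no earlier global result for strong solutions of \eqref{nsf} with Chapman--Enskog coefficients in $\R^3$ allows this. For $\frac12<\alpha\le1$, condition \eqref{Kn} holds at any fixed density once $\bar\theta$ is large.
\end{remark}

\begin{remark}
Sutherland's law satisfies \eqref{conc} if $\underline\theta\ge(2\sqrt3-3)s_0$.
\end{remark}

\begin{remark}
Up to a constant, the left side of \eqref{Kn} is the reciprocal of the Knudsen number. We make no claim when \eqref{Kn} fails, nor about the accuracy of \eqref{nsf} as a model of rarefied gases.
\end{remark}

Let us describe the proof. From \cite{HLZ} we take the following idea. After division by the viscosity, the momentum equation is a Lam\'e system with constant coefficients, and the effective viscous flux of this divided system reveals a slow damping of $\nabla\rho$. In suitable variables, with $\ep$ the left side of \eqref{Kn}, the divided equation is
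\begin{equation}\label{divided}
\mathcal Lu:=\Delta u+\tfrac13\nabla\dv u=\frac{\rho}{\mu}(u_t+\ep u\cdot\nabla u)+\frac{\ep}{\mu}\nabla P-S(\nabla u)\nabla\log\mu .
\end{equation}
In \cite{HLZ} the last term is small. Here it is not, even at $\ep=0$, where one is left with a strongly coupled parabolic system with quadratic gradient growth and supercritical energy. We control it through the functional
\[
\int\frac{\rho}{\mu(\theta)}|\nabla u|_*^p,
\]
where $|\cdot|_*$ is a particular Euclidean norm on matrices. The viscous heating can only decrease the weight. By concavity of $\mu$, heat conduction produces the dissipation $\int|\nabla u|_*^p|\nabla\log\mu|^2$. An explicit inequality, Lemma \ref{alg}, shows that this and the viscous dissipation dominate all cross terms for some $p>3$, which is above the critical exponent. After the initial layer the viscosity is nearly uniform. We then follow the scheme of \cite{HLZ}, adding a logarithmic estimate because the density still has large oscillation.

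Derivative functionals with temperature weights appear, under smallness assumptions, as the higher order entropies of \cite{Gi}. Our use of the heat equation is a parabolic form of the classical derivation of Hardy inequalities from positive supersolutions. The use of the effective viscous flux goes back to Hoff \cite{Ho} and Lions \cite{Li}.

Section \ref{s2} contains the rescaled system and the tools. The a priori estimates are derived in Section \ref{s3}, and the theorems are proved in Section \ref{s4}.

\section{Preliminaries}\label{s2}

From now on $\mu(1)=1$. For $0\le\ep\le1$ we consider
\begin{equation}\label{sc}
\begin{cases}
\rho_t+\ep\dv(\rho u)=0,\\
\rho(u_t+\ep u\cdot\nabla u)+\ep\nabla P=\dv(\mu S(\nabla u)),\\
c_v\rho(\theta_t+\ep u\cdot\nabla\theta)+\ep P\dv u=\dv(\kappa\nabla\theta)+\mu S(\nabla u):\nabla u,
\end{cases}
\end{equation}
with far-field state $(1,0,1)$. If $\ep=\bar\rho$, then $(\bar\rho\rho,u,\theta)(x,t/\bar\rho)$ solves \eqref{nsf}. Put $U=(u,\theta-1)$ and $\mathbb LU=(\mathcal Lu,\Delta\theta)$. The last two equations have the form
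\begin{equation}\label{form}
U_t=\mathcal A(\rho,\theta)\mathbb LU+\mathcal B(\rho,\theta)(\nabla U,\nabla U)+\ep\,\mathcal C(\rho,U)\nabla(\rho,U),
\end{equation}
where $\mathcal A=\rho^{-1}\mu\operatorname{diag}(1,1,1,f)$ and $\mathcal B,\mathcal C$ are smooth for $\rho,\theta>0$.

Strong solutions satisfy the usual entropy identity
\begin{equation}\label{entropy}
\begin{split}
\frac{d}{dt}\int\Big(\tfrac12\rho|u|^2+c_v\rho(\theta-\log\theta-1)+\rho\log\rho-\rho+1\Big)&\\
+\int\Big(\frac{\mu|S(\nabla u)|^2}{2\theta}+\frac{\kappa|\nabla\theta|^2}{\theta^2}\Big)&=0 .
\end{split}
\end{equation}
Note that $S(A):A=\frac12|S(A)|^2$ and $\frac12\|S(\nabla u)\|_2^2\ge\|\nabla u\|_2^2$. We use the Gagliardo--Nirenberg inequalities freely, in particular
\[
\|w\|_\infty\le C\|\nabla w\|_X,\qquad \|w\|_\infty^2\le C\|\nabla w\|_2\|\nabla^2w\|_2\qquad(w\in H^2).
\]
We also use $\|aw\|_{H^1}\le C\|a\|_{\mathcal M}\|w\|_{H^1}$, where $\|a\|_{\mathcal M}=\|a\|_\infty+\|\nabla a\|_3$.

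System \eqref{sc} is symmetric hyperbolic--parabolic, also for $\ep=0$. Hence the local theory of \cite{VH,Ka} applies.

\begin{lemma}[Local existence]\label{local}
For data satisfying \eqref{data}, system \eqref{sc} has a unique strong solution on some interval $[0,t_0]$, $0<t_0\le1$. The time $t_0$, the norms in \eqref{class} and the lower bounds of $\rho,\theta$ are controlled by the norm and the two infima in \eqref{data}.
\end{lemma}

\begin{lemma}[Linear estimate]\label{lin}
Let $m\in\{2,3\}$ and $W_t-\mathcal A\mathbb LW=h$, where $\mathcal A(x,t)$ is diagonal with entries between two positive constants. Suppose that $\nabla\mathcal A$ is bounded in $L^6$ if $m=2$, and in $H^1$ if $m=3$. Then, for a norm $[\,\cdot\,]_m$ equivalent to that of $H^m$,
\[
\frac{d}{dt}[W]_m^2+c\|W\|_{H^{m+1}}^2\le C\|W\|_{H^m}^2+C\|h\|_{H^{m-1}}^2 .
\]
\end{lemma}

\begin{proof}
Take $[W]_m^2=\|W\|_2^2-\sum_{|\beta|\le m-1}\int\partial^\beta W\cdot\mathbb L\partial^\beta W$. Apply $\partial^\beta$ to the equation and multiply by $-\mathbb L\partial^\beta W$. The principal term controls $\|\nabla^2\partial^\beta W\|_2^2$. The commutators are bounded in $L^2$ by $C\|\nabla\mathcal A\|_6\|\nabla^2W\|_{W^{m-2,3}}$, plus $C\|\nabla^2\mathcal A\|_2\|\nabla^2W\|_\infty$ if $m=3$. Both are at most $C\|W\|_{H^m}^{1/2}\|W\|_{H^{m+1}}^{1/2}$, and Young's inequality concludes the proof.
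\end{proof}

\begin{lemma}[Continuation]\label{cont}
Let a strong solution of \eqref{sc} on $[0,T)$, $T<\infty$, satisfy
\[
\sup_{t<T}\big(\|(\log\rho,\log\theta)\|_\infty+\|\nabla\rho\|_X+\|U\|_{H^2}\big)+\int_0^T\|\nabla U\|_\infty^2dt\le\Lambda .
\]
Then $\|(\rho-1,U)\|_{H^3}$ is bounded in terms of $\Lambda$, $T$ and its initial value. In particular the solution extends beyond $T$.
\end{lemma}

\begin{proof}
Let $h$ be the sum of the last two terms in \eqref{form}. The coefficients $\mathcal B,\mathcal C$ are bounded in $\mathcal M$. This and the continuity equation give
\begin{gather*}
\|h\|_{H^1}\le C(1+\|\nabla U\|_\infty+\|\rho-1\|_{H^2}),\\
\frac d{dt}\|\rho-1\|_{H^2}\le C\|\nabla u\|_\infty\|\rho-1\|_{H^2}+C\|u\|_{H^3}.
\end{gather*}
Lemma \ref{lin} with $m=2$ and Gronwall's inequality bound $\rho-1$ in $L^\infty(0,T;H^2)$ and $U$ in $L^2(0,T;H^3)$. Since $H^2$ is an algebra, we then have
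\begin{gather*}
\|h\|_{H^2}\le C(1+\|U\|_{H^3})\|(\rho-1,U)\|_{H^3},\\
\frac d{dt}\|\rho-1\|_{H^3}\le C\|u\|_{H^3}\|\rho-1\|_{H^3}+C\|u\|_{H^4}.
\end{gather*}
The same argument with $m=3$ gives the $H^3$ bound, and Lemma \ref{local} gives the extension.
\end{proof}

The next two estimates are classical; see \cite[Chapter III, \S10, and Chapter IV, \S\S9--10]{LSU}.

\begin{lemma}[Parabolic regularity]\label{par}
Let $0<\tau\le1$, $0<t_2-t_1\le1$, $D=\R^3\times(t_1-\tau,t_2)$ and $D'=\R^3\times(t_1,t_2)$. Let $\Lambda^{-1}\le a\le\Lambda$ and $|b|\le\Lambda$ in $D$.

\noindent{\rm(i)} Let $w$ be a bounded weak solution of $w_t-\dv(a\nabla w)+b\cdot\nabla w=h$ with $h\in L^q(D)$, $q>\frac52$. Then $w$ is H\"older continuous in $D'$. The exponent and norm are controlled by $\Lambda,q,\tau$, $\sup|w|$ and $\|h\|_{L^q(D)}$.

\noindent{\rm(ii)} If $a$ is H\"older continuous, $1<q<\infty$ and $w\in W^{2,1}_q(D)$, then
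\[
\|\nabla^2w\|_{L^q(D')}\le C\big(\|w_t-a\Delta w\|_{L^q(D)}+\|w\|_{L^q(D)}\big),
\]
where $C$ depends on $\Lambda,q,\tau$ and the H\"older exponent and norm of $a$.
\end{lemma}

We also need a variant of the Beale--Kato--Majda inequality \cite{BKM}.

\begin{lemma}\label{log}
For every $\eta>0$ and $w\in H^2$,
\[
\|\nabla^2\Delta^{-1}w\|_\infty\le\eta+C_\eta\|w\|_\infty\log(e+\|\nabla w\|_X).
\]
\end{lemma}

\begin{proof}
By Bernstein's inequalities, the dyadic block of $\nabla^2\Delta^{-1}w$ at frequency $2^j$, $j\in\mathbb Z$, is bounded by $C\|w\|_\infty$ and also by $C2^{-|j|/2}\|\nabla w\|_X$. Use the first bound for $|j|\le J$ and the second for $|j|>J$. Take the least $J\ge1$ for which the second sum is at most $\eta$.
\end{proof}

We end this section with the algebraic inequality on which the paper rests. For a $3\times3$ matrix $A$ define
\[
\Pi(A)=S(A)+\tfrac16(\tr A)\mathbb I_3+\tfrac14(A-A^\top)=\tfrac54A+\tfrac34A^\top-\tfrac12(\tr A)\mathbb I_3 .
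\]
Then $\langle A,B\rangle=\Pi(A):B$ is a scalar product, with norm
\begin{equation}\label{norm}
|A|_*^2=\tfrac12|S(A)|^2+\tfrac16(\tr A)^2+\tfrac18|A-A^\top|^2 .
\end{equation}
Let $e_1,e_2,e_3$ be the standard basis of $\R^3$.

\begin{lemma}\label{alg}
There are absolute constants $p\in(3,4)$ and $c_0>0$ with the following property. Let $\frac52\le f\le3$, $\xi\in\R^3$ and $|E|_*=1$. Let $B_1,B_2,B_3$ be matrices with $(B_l)_{ij}=(B_j)_{il}$, and set
\[
|B|_*^2=\sum_l|B_l|_*^2,\quad g=\sum_l\langle E,B_l\rangle e_l,\quad v=\sum_lS(B_l)e_l,\quad y=\frac13\sum_l(\tr B_l)e_l .
\]
Then
\begin{equation}\label{Q}
\begin{split}
Q_p:={}&|B|_*^2+(p-2)|g|^2+\big(\tfrac54v-\tfrac12y+(p-2)\Pi(E)g\big)\cdot(y+S(E)\xi)\\
&-\Pi(E)\xi\cdot(v+S(E)\xi)-f\,g\cdot\xi+\frac{2f}{p}|\xi|^2
\end{split}
\end{equation}
satisfies $Q_p\ge c_0(|B|_*^2+|\xi|^2)$.
\end{lemma}

\begin{proof}
Since $|Q_p-Q_3|\le C(p-3)(|B|_*^2+|\xi|^2)$, it suffices to prove the bound for $Q_3$. Since $Q_3$ is affine in $f$, we may assume $f\in\{\frac52,3\}$. Put $k=f-2$ and
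\[
\omega_1=S(E)\xi,\qquad\omega_2=(\tr E)\xi,\qquad\omega_3=(E-E^\top)\xi,
\]
so that $\Pi(E)\xi=\omega_1+\frac16\omega_2+\frac14\omega_3$. One has $|A\xi|^2\le\frac23|A|^2|\xi|^2$ for symmetric trace-free $A$, and $|A\xi|^2\le\frac12|A|^2|\xi|^2$ for antisymmetric $A$. Hence \eqref{norm} gives
\begin{equation}\label{al1}
|\xi|^2\ge\tfrac34|\omega_1|^2+\tfrac16|\omega_2|^2+\tfrac14|\omega_3|^2 .
\end{equation}

\emph{Step 1: the terms containing $g$.} For unit vectors $a,b$,
\[
|a\cdot\Pi(E)b|^2\le|a\otimes b|_*^2=\tfrac54+\tfrac14(a\cdot b)^2\le\tfrac32 .
\]
Completing the square in $g$ therefore yields
\begin{equation}\label{al2}
\begin{split}
|g|^2+\Pi(E)g\cdot(y+\omega_1)-2g\cdot\xi&\ge-\tfrac14|\Pi(E)^\top(y+\omega_1)-2\xi|^2\\
&\ge-\tfrac38|y+\omega_1|^2+\Pi(E)\xi\cdot(y+\omega_1)-|\xi|^2 .
\end{split}
\end{equation}

\emph{Step 2: the term $|B|_*^2$.} Any three matrices $C_l$ satisfy
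\begin{equation}\label{al3}
\sum_l|C_l|_*^2\ge\frac3{10}\Big|\sum_lS(C_l)e_l\Big|^2+\frac16\sum_l(\tr C_l)^2+\frac18\Big|\sum_l(C_l-C_l^\top)e_l\Big|^2 .
\end{equation}
Indeed,
\[
\tfrac12|S(C_l)|^2\ge\tfrac34S(C_l)_{ll}^2+\sum_{i\ne l}S(C_l)_{il}^2,\qquad
\tfrac18|C_l-C_l^\top|^2\ge\tfrac14\sum_{i\ne l}(C_l-C_l^\top)_{il}^2,
\]
and \eqref{al3} follows from the Cauchy--Schwarz inequality in $l$ for each fixed $i$.

The symmetry of $B$ gives $\sum_lB_l^\top e_l=3y$ and $\sum_lB_le_l=v-y$. Taking $C_l=B_l-\frac k2\xi_lE$ in \eqref{al3}, we find
\begin{equation}\label{al4}
\begin{split}
|B|_*^2-k\,g\cdot\xi\ge{}&\tfrac3{10}|v-\tfrac k2\omega_1|^2+\tfrac16|3y-\tfrac k2\omega_2|^2\\
&+\tfrac18|v-4y-\tfrac k2\omega_3|^2-\tfrac{k^2}4|\xi|^2 .
\end{split}
\end{equation}

\emph{Step 3: positivity in $\xi$.} Insert \eqref{al2} and \eqref{al4} in $Q_3$ and expand. With $\Gamma=\frac{2f}3-1-\frac{k^2}4$, the result is
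\begin{equation}\label{al5}
\begin{split}
Q_3\ge{}&\tfrac25|v|^2+2|y|^2+\tfrac1{40}|v+5y|^2+v\cdot\sum_ia_i\omega_i+y\cdot\sum_ib_i\omega_i\\
&+\big(\tfrac{3k^2}{40}-\tfrac38\big)|\omega_1|^2+\tfrac{k^2}{24}|\omega_2|^2+\tfrac{k^2}{32}|\omega_3|^2+\Gamma|\xi|^2,
\end{split}
\end{equation}
where
\[
(a_i)=\big(\tfrac14-\tfrac{3k}{10},\,-\tfrac16,\,-\tfrac14-\tfrac k8\big),\qquad
(b_i)=\big(-\tfrac14,\,\tfrac16-\tfrac k2,\,\tfrac14+\tfrac k2\big).
\]
Drop $\frac1{40}|v+5y|^2$, minimize in $v$ and $y$, and use \eqref{al1}. This gives
\begin{gather*}
Q_3\ge\sum_im_i|\omega_i|^2-\frac58\Big|\sum_ia_i\omega_i\Big|^2-\frac18\Big|\sum_ib_i\omega_i\Big|^2,\\
(m_i)=\big(\tfrac{3\Gamma}4-\tfrac38+\tfrac{3k^2}{40},\ \tfrac\Gamma6+\tfrac{k^2}{24},\ \tfrac\Gamma4+\tfrac{k^2}{32}\big).
\end{gather*}
By Cauchy--Schwarz, the right side is nonnegative if all $m_i>0$ and
\begin{equation}\label{al6}
\frac58\sum_i\frac{a_i^2}{m_i}+\frac18\sum_i\frac{b_i^2}{m_i}<1 .
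\end{equation}
For $f=\frac52$ we have $\Gamma=\frac{29}{48}$, $(m_i)=(\frac{31}{320},\frac19,\frac{61}{384})$, and
\[
\sum\frac{a_i^2}{m_i}=\frac{16}{155}+\frac14+\frac{75}{122}<1,\qquad
\sum\frac{b_i^2}{m_i}=\frac{20}{31}+\frac1{16}+\frac{96}{61}<\frac52 .
\]
For $f=3$ we have $\Gamma=\frac34$, $(m_i)=(\frac{21}{80},\frac16,\frac7{32})$, and
\[
\sum\frac{a_i^2}{m_i}=\frac1{105}+\frac16+\frac9{14}<\frac56,\qquad
\sum\frac{b_i^2}{m_i}=\frac5{21}+\frac23+\frac{18}7<\frac72 .
\]
Thus \eqref{al6} holds in both cases. It persists when $\Gamma$ is replaced by $\Gamma-c_1$ with $c_1>0$ small. Hence $Q_3\ge c_1|\xi|^2$.

\emph{Step 4: positivity in $B$.} Let $\xi=0$. The right side of \eqref{al5} is then positive definite in $(v,y)$. It stays nonnegative if \eqref{al4} is applied only to $(1-c_2)|B|_*^2$, with $c_2>0$ small. So $Q_3\ge c_2|B|_*^2$ when $\xi=0$. By Young's inequality, $Q_3\ge\frac{c_2}2|B|_*^2-C|\xi|^2$ for all $\xi$. A convex combination of this bound and that of Step 3 proves the lemma.
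\end{proof}

\section{A priori estimates}\label{s3}

\subsection{The initial layer}

For $\ep=0$ the density is frozen, and \eqref{sc} becomes
\begin{equation}\label{lim}
\varrho_0u_t=\dv(\mu S(\nabla u)),\qquad \varrho_0\theta_t=f\Delta K(\theta)+\Phi,
\end{equation}
where
\[
K(\theta)=\int_1^\theta\mu(s)\,ds,\qquad \Phi=\frac{\mu}{2c_v}|S(\nabla u)|^2\ge0 .
\]
In this subsection the hypotheses of Theorem \ref{th1} are in force. The constants $c,C$ depend only on the quantities listed there, and never on time.

\begin{proposition}\label{pr1}
The strong solution of \eqref{lim} with data $(u_0,\theta_0)$ is global. It satisfies $\underline\theta\le\theta\le C$ and
\begin{equation}\label{pr1e}
\sup_{t\ge0}\|U\|_{H^2}^2+\int_0^\infty\|\nabla U\|_{H^1}^2\,dt\le C .
\end{equation}
\end{proposition}

Let $[0,T^*)$ be the maximal interval of existence. Testing the second equation of \eqref{lim} with $(\underline\theta-\theta)_+$ shows that $\theta\ge\underline\theta$; note that $\underline\theta\le1$. A positive concave function on a half-line is nondecreasing and grows at most linearly. So, along the solution,
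\begin{equation}\label{mu}
\mu'\ge0,\qquad\mu''\le0,\qquad c\le\mu\le C\theta .
\end{equation}
From \eqref{entropy} we obtain
\begin{equation}\label{basic}
\|u\|_2\le C,\qquad n(l):=\sup_{t<T^*}|\{\theta(\cdot,t)>l\}|\le C/l\quad(l\ge2).
\end{equation}
Also $\nabla\varrho_0\in H^2\subset L^\infty$. Let $p$ be the exponent of Lemma \ref{alg}.

\begin{lemma}\label{Lp}
For every interval $J\subset[0,T^*)$ of length at most $2$,
\begin{equation}\label{Lpe}
\sup_{t<T^*}\int\frac{|\nabla u|^p}{\mu(\theta)}+\int_J\!\int|\nabla u|^{p-2}|\nabla^2u|^2\,dt\le C .
\end{equation}
\end{lemma}

\begin{proof}
Put $z=|\nabla u|_*$, $\varphi=\log\mu(\theta)$ and $I=\frac1p\int\varrho_0\mu^{-1}z^p$. Where $z>0$ we use the notation of Lemma \ref{alg} with
\[
E=\nabla u/z,\qquad B_l=\partial_l\nabla u,\qquad\xi=z\nabla\varphi .
\]
Then $g=\nabla z$, $v=\mathcal Lu$, $y=\frac13\nabla\dv u$ and $\dv\Pi(\nabla u)=\frac54v-\frac12y$. The map $A\mapsto|A|_*^{p-2}\Pi(A)$ is $C^1$ with zero derivative at $0$, so the set $\{z=0\}$ does not contribute below. We have
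\[
I'=-\frac1p\int\frac{\mu'}{\mu^2}z^p\varrho_0\theta_t+\int\frac{\varrho_0}{\mu}z^{p-2}\Pi(\nabla u):\nabla u_t=:I_1+I_2 .
\]
By \eqref{lim}, \eqref{mu} and $\Phi\ge0$,
\begin{equation}\label{I1}
\begin{split}
I_1&\le\frac fp\int\mu\nabla\theta\cdot\nabla\Big(\frac{\mu'}{\mu^2}z^p\Big)\\
&=\frac fp\int\Big(\frac{\mu''}{\mu}|\nabla\theta|^2-2|\nabla\varphi|^2\Big)z^p+f\int z^{p-1}\nabla\varphi\cdot\nabla z\\
&\le-\int z^{p-2}\Big(\frac{2f}p|\xi|^2-f\,g\cdot\xi\Big).
\end{split}
\end{equation}

By \eqref{divided}, $u_t=\varrho_0^{-1}\mu\,w$, where
\[
w=v+S(E)\xi=\Delta u+y+S(E)\xi .
\]
Consequently
\[
I_2=-\int w\cdot\dv\big(z^{p-2}\Pi(\nabla u)\big)+\int z^{p-2}w\cdot\Pi(E)\xi-\int z^{p-1}w\cdot\Pi(E)\nabla\log\varrho_0 .
\]
For the part $\Delta u$ of $w$ in the first integral, two integrations by parts give
\begin{align*}
\int\Delta u\cdot\dv\big(z^{p-2}\Pi(\nabla u)\big)&=\sum_l\int\partial_l\big(z^{p-2}\Pi(\nabla u)\big):B_l\\
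&=\int z^{p-2}\big(|B|_*^2+(p-2)|g|^2\big).
\end{align*}
For the part $y+S(E)\xi$ we use
\[
\dv\big(z^{p-2}\Pi(\nabla u)\big)=z^{p-2}\big(\tfrac54v-\tfrac12y+(p-2)\Pi(E)g\big).
\]
Adding \eqref{I1} and comparing with \eqref{Q}, we arrive at
\[
I'+\int z^{p-2}Q_p\le C\int z^{p-1}(|B|_*+|\xi|).
\]
Set $\mathcal D=\int|\nabla u|^{p-2}|\nabla^2u|^2$. Lemma \ref{alg} and Young's inequality yield
\begin{equation}\label{I3}
I'+c\mathcal D\le C\|\nabla u\|_p^p .
\end{equation}

Another integration by parts gives
\[
\|\nabla u\|_p^p\le C\int|u||\nabla u|^{p-2}|\nabla^2u|\le C\mathcal D^{1/2}\|u\|_p\|\nabla u\|_p^{(p-2)/2}.
\]
By \eqref{basic} and interpolation, $\|u\|_p\le C\|\nabla u\|_p^s$ for some $s\in(0,1)$. Thus $\|\nabla u\|_p^{p+2-2s}\le C\mathcal D$, and so $\|\nabla u\|_p^p\le\eta\mathcal D+C_\eta$ for every $\eta>0$. Since $I\le C\|\nabla u\|_p^p$, inequality \eqref{I3} implies $I'+I+c\mathcal D\le C$. This proves \eqref{Lpe}.
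\end{proof}

Because $p>3$, De Giorgi's iteration now bounds the temperature.

\begin{lemma}\label{temp}
We have $\theta\le C$ in $\R^3\times[0,T^*)$.
\end{lemma}

\begin{proof}
Let $V=|\nabla u|^2/\theta$. By \eqref{mu} and \eqref{Lpe}, $\|V\|_{p/2}\le C$. For $\theta\ge2$, concavity and monotonicity give $\frac14\theta\mu(\theta)\le K(\theta)\le\theta\mu(\theta)$. Hence $\Phi\le CVK(\theta)$ where $\theta\ge2$.

For $l\ge\max\{2,\sup\theta_0\}$ put
\[
\psi=(K(\theta)-K(l))_+,\qquad\Psi(t)=\int\varrho_0\int_l^{\max\{\theta,l\}}(K(s)-K(l))\,ds .
\]
Then $\Psi(0)=0$. As $\mu$ is nondecreasing,
\begin{equation}\label{dg}
c\mu(l)\|(\theta-l)_+\|_2^2\le\Psi\le\frac{C\|\psi\|_2^2}{\mu(l)}\le\frac{Cn(l)^{2/3}}{\mu(l)}\|\nabla\psi\|_2^2 .
\end{equation}
Testing the temperature equation with $\psi$ gives
\begin{align*}
\Psi'+f\|\nabla\psi\|_2^2&\le C\int V(\psi+K(l))\psi\\
&\le Cn(l)^{\frac23-\frac2p}\|\nabla\psi\|_2^2+CK(l)n(l)^{\frac56-\frac2p}\|\nabla\psi\|_2 .
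\end{align*}
By \eqref{basic}, the first term on the right is absorbed for large $l$. If $n(l)=0$ we are done. Otherwise \eqref{dg} yields
\[
\Psi'+c\mu(l)n(l)^{-2/3}\Psi\le CK(l)^2n(l)^{\frac53-\frac4p}.
\]
Therefore $\Psi\le Cl^2\mu(l)n(l)^{1+\chi}$ at all times, with $\chi=\frac43-\frac4p>0$. By \eqref{dg} again,
\[
(l'-l)^2n(l')\le Cl^2n(l)^{1+\chi}\qquad(l'>l).
\]
For $l_j=(2-2^{-j})l_0$ this reads $n(l_{j+1})\le C4^jn(l_j)^{1+\chi}$, with $C$ independent of $l_0$. Since $n(l_0)\le C/l_0$, a large fixed $l_0$ gives $n(l_j)\to0$. Hence $\theta\le2l_0$.
\end{proof}

With $\theta$ bounded above and below, \eqref{entropy} implies
\begin{equation}\label{L2}
\sup_{t<T^*}\|U\|_2^2+\int_0^{T^*}\|\nabla U\|_2^2\,dt\le C .
\end{equation}
Moreover $\|\nabla u\|_p\le C$ by \eqref{Lpe}, and so $\|U\|_\infty\le C$.

\begin{lemma}\label{L5}
For $0\le s<t<T^*$ we have $\int_s^t\|\nabla U\|_5^5\,d\tau\le C(1+t-s)$.
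\end{lemma}

\begin{proof}
Let $J$ be as in Lemma \ref{Lp}. The function $|\nabla u|^{p/2}$ is bounded in $L^\infty(J;L^2)\cap L^2(J;H^1)$, hence in $L^{10/3}(\R^3\times J)$. Together with \eqref{L2}, this bounds $\nabla u$ in $L^q(\R^3\times J)$ for $2\le q\le5p/3$. Since $5p/3>5$, the claim for $u$ follows. It also follows that $\Phi$ is bounded in $(L^{5/2}\cap L^{5p/6})(\R^3\times J)$.

On $[0,t_0]$ the claim for $\theta$ follows from Lemma \ref{local}. For later times write
\[
\theta_t-\dv\Big(\frac{f\mu}{\varrho_0}\nabla\theta\Big)+f\mu\nabla\varrho_0^{-1}\cdot\nabla\theta=\frac{\Phi}{\varrho_0},\qquad
K_t-\frac{f\mu}{\varrho_0}\Delta K=\frac{\mu\Phi}{\varrho_0},
\]
where $K=K(\theta)$. By Lemma \ref{par}(i), $\theta$ is uniformly H\"older continuous for $t\ge t_0/2$. So is $f\mu/\varrho_0$. The function $K$ is bounded in $L^2\cap L^\infty$. Lemma \ref{par}(ii) therefore bounds $\nabla^2K$ in $L^{5/2}(\R^3\times(t_1,t_2))$ whenever $t_0\le t_1<t_2<T^*$ and $t_2-t_1\le1$. We conclude by $\|\nabla K\|_5^2\le C\|K\|_\infty\|\nabla^2K\|_{5/2}$.
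\end{proof}

\begin{proof}[Proof of Proposition \ref{pr1}]
Let $\mathcal Y=-\sum_j\int\partial_jU\cdot\mathbb L\partial_jU$, which is comparable to $\|\nabla^2U\|_2^2$. Apply $\partial_j$ to \eqref{form} with $\ep=0$ and multiply by $-\mathbb L\partial_jU$. This gives
\[
\mathcal Y'+c\|\nabla^3U\|_2^2\le C\int\big(|\nabla^2U|^2+|\nabla U|^2|\nabla^2U|^2+|\nabla U|^4+|\nabla U|^6\big).
\]
Since $U$ is bounded, integration by parts controls the last two terms by the first two. Furthermore,
\[
\int|\nabla U|^2|\nabla^2U|^2\le C\|\nabla U\|_5^2\|\nabla^2U\|_2^{4/5}\|\nabla^3U\|_2^{6/5}.
\]
Hence $\mathcal Y'+c\|\nabla^3U\|_2^2\le b\mathcal Y$ with $b=C(1+\|\nabla U\|_5^5)$. By Lemma \ref{L5}, $\int_s^tb\le\Lambda(1+t-s)$ for a constant $\Lambda$. Using $\mathcal Y\le C\|\nabla U\|_2\|\nabla^3U\|_2$, we obtain
\begin{equation}\label{H2}
\mathcal Y'+(\Lambda+1)\mathcal Y+c\|\nabla^3U\|_2^2\le b\mathcal Y+C\|\nabla U\|_2^2 .
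\end{equation}
It follows that
\[
\mathcal Y(t)\le Ce^{-t}+C\int_0^te^{-(t-s)}\|\nabla U(s)\|_2^2\,ds .
\]
With \eqref{L2}, this proves \eqref{pr1e} on $[0,T^*)$. If $T^*$ were finite, \eqref{H2} would also bound $U$ in $L^2(0,T^*;H^3)$, and Lemma \ref{cont} would extend the solution. So $T^*=\infty$.
\end{proof}

\subsection{After the initial layer}

In this subsection $f>0$ is arbitrary and \eqref{conc} is not needed. Fix $M\ge1$. Let $(\rho,u,\theta)$ be a strong solution of \eqref{sc} on $[0,T]$ whose initial values satisfy
\begin{equation}\label{d2}
M^{-1}\le\rho(0)\le M,\quad\|\rho(0)-1\|_{H^2}+\|U(0)\|_2\le M,\quad\|\nabla U(0)\|_{H^1}\le\delta .
\end{equation}
With $Y=\|\nabla\log\rho\|_X$, define
\begin{gather*}
\mathcal E_{\rho,1}(T)=\sup_{[0,T]}\|\log\rho\|_\infty,\qquad
\mathcal E_{\rho,2}(T)=\sup_{[0,T]}Y^2+\ep^2\int_0^TY^2dt,\\
\mathcal E_U(T)=\sup_{[0,T]}\|\nabla U\|_{H^1}^2+\int_0^T\|U_t\|_{H^1}^2dt .
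\end{gather*}

\begin{proposition}\label{pr2}
There are $N\ge1$ and $\delta\in(0,1)$, depending only on $M,\mu,f,c_v$, such that if $0<\ep\le\delta$ and \eqref{d2} holds, then
\begin{equation}\label{a1}
\mathcal E_{\rho,1}(T)\le\log M+2,\qquad\mathcal E_{\rho,2}(T)\le2N,\qquad\mathcal E_U(T)\le2\delta
\end{equation}
implies
\begin{equation}\label{a2}
\mathcal E_{\rho,1}(T)\le\log M+1,\qquad\mathcal E_{\rho,2}(T)\le N,\qquad\mathcal E_U(T)\le\delta .
\end{equation}
For such $\ep$ and data the solution is global, \eqref{a2} holds for all $T$, and $\|(\rho-1,U)(t)\|_\infty\to0$ as $t\to\infty$.
\end{proposition}

In the next three lemmas we assume \eqref{d2}, \eqref{a1} and $0<\ep\le\delta$. The constants $c,C$ depend only on $M,\mu,f,c_v$, while $C_N$ may also depend on $N$. The number $\delta$ is taken small depending on $N$.

By \eqref{a1}, $\|U\|_\infty+\|\nabla U\|_X\le C\delta^{1/2}$, so we may assume $\frac12\le\theta\le\frac32$. Then \eqref{entropy} and the continuity equation give
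\begin{gather}
\sup_{[0,T]}\|(\rho-1,U)\|_2^2+\int_0^T\|\nabla U\|_2^2\,dt\le C,\label{en}\\
\|\rho_t\|_2\le C\ep(\|\nabla u\|_2+\|u\|_6\|\nabla\rho\|_3)\le C_N\ep\|\nabla u\|_2.\label{rt}
\end{gather}
Dividing the last two equations of \eqref{sc} by $\mu$ and $\kappa$, we write them as
\begin{equation}\label{ell}
\mathcal Lu=\ep\nabla\rho+H,\qquad\Delta\theta=\tilde H,
\end{equation}
where
\begin{align*}
H&=\frac\rho\mu(u_t+\ep u\cdot\nabla u+\ep\nabla\theta)+\ep\Big(\frac\theta\mu-1\Big)\nabla\rho-S(\nabla u)\nabla\log\mu,\\
\kappa\tilde H&=c_v\rho(\theta_t+\ep u\cdot\nabla\theta)+\ep P\dv u-\mu S(\nabla u):\nabla u-\kappa'|\nabla\theta|^2 .
\end{align*}
Since $\mu(1)=1$,
\begin{equation}\label{Hp}
|H|+|\tilde H|\le C\big(|U_t|+|\nabla U|^2+\ep|\nabla U|+\ep\delta^{1/2}|\nabla\rho|\big).
\end{equation}

\begin{lemma}\label{EU}
We have $\mathcal E_U(T)\le C_N\delta^2$.
\end{lemma}

\begin{proof}
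By \eqref{ell}, \eqref{Hp} and $\|\nabla U\|_4^2\le C\delta^{1/2}\|\nabla^2U\|_2$,
\begin{equation}\label{D2}
\|\nabla^2U\|_2\le C\|U_t\|_2+C_N\ep .
\end{equation}
Put
\begin{align*}
\mathcal F_1&=\frac12\int\big(\mu S(\nabla u):\nabla u+\kappa|\nabla\theta|^2\big)-\ep\int(P-1)\dv u,\\
\mathcal F_2&=\frac12\int\rho(|u_t|^2+c_v\theta_t^2).
\end{align*}
Multiply the last two equations of \eqref{sc} by $u_t$ and $\theta_t$. Using \eqref{rt}, we get
\begin{align*}
\mathcal F_1'+c\|U_t\|_2^2&\le C\int\big(|U_t||\nabla U|^2+\ep(|U_t|+|\rho_t|)|\nabla U|\big)\\
&\le C\|U_t\|_{H^1}\|\nabla U\|_2(\|\nabla U\|_3+\ep)+C_N\ep^2\|\nabla U\|_2^2 .
\end{align*}
Next differentiate these equations in time and use the same multipliers:
\begin{align*}
\mathcal F_2'+c\|\nabla U_t\|_2^2\le{}&C\int\big(|\rho_t||U_t|^2+|U_t||\nabla U||\nabla U_t|+|U_t|^2|\nabla U|^2\big)\\
&+C\ep\int(|\rho_t|+|U_t|)(|\nabla U_t|+|U_t||\nabla U|)\\
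\le{}&C_N\delta^{1/2}\|U_t\|_{H^1}^2+C_N\ep^2\|\nabla U\|_2^2 .
\end{align*}
By \eqref{en}, $\|P-1\|_2\le C$. So for a suitable $C_1$, the quantity $\mathcal F=\mathcal F_1+\mathcal F_2+C_1\ep^2$ is comparable to $\|\nabla U\|_2^2+\|U_t\|_2^2+\ep^2$. By \eqref{D2}, $\|\nabla U\|_{H^1}^2\le C_N\mathcal F$. Adding the two inequalities gives, for small $\delta$,
\[
\mathcal F'+c\|U_t\|_{H^1}^2\le C_N\|\nabla U\|_2^2\,\mathcal F .
\]
Finally, $\mathcal F(0)\le C\delta^2$ by \eqref{form} and \eqref{d2}. Gronwall's inequality and \eqref{en} finish the proof.
\end{proof}

The effective viscous flux of \eqref{ell} is
\[
F=\tfrac43\dv u-\ep(\rho-1),\qquad\Delta F=\dv H .
\]

\begin{lemma}\label{flux}
The function $G=\|H\|_X+\|\tilde H\|_X$ satisfies $\int_0^TG^2dt\le C_N\delta$, and
\begin{gather}
\|F\|_\infty+\|\nabla F\|_X\le CG,\qquad\|\nabla U\|_\infty\le C(G+\ep Y),\label{F1}\\
\|\nabla u\|_\infty\le CG+\ep\|\nabla^2\Delta^{-1}(\rho-1)\|_\infty.\label{F2}
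\end{gather}
\end{lemma}

\begin{proof}
Calder\'on--Zygmund estimates give $\|\nabla F\|_X\le CG$ and $\|\nabla^2U\|_X\le C(G+\ep Y)$, whence \eqref{F1}. The gradient of $\nabla u-\frac34\ep\nabla^2\Delta^{-1}(\rho-1)$ is $\nabla^2\mathcal L^{-1}H$, whence \eqref{F2}. By \eqref{Hp},
\begin{align*}
G&\le C\big(\|U_t\|_{H^1}+\|\nabla U\|_X\|\nabla U\|_\infty+\ep\|\nabla U\|_{H^1}+\delta^{1/2}\ep Y\big)\\
&\le C\|U_t\|_{H^1}+C\delta^{1/2}(G+\ep Y)+C\ep\|\nabla U\|_2 .
\end{align*}
Absorb $C\delta^{1/2}G$, square, and use \eqref{a1} and \eqref{en}.
\end{proof}

It remains to bound the density by constants that do not depend on $N$.

\begin{lemma}\label{dens}
We have $\mathcal E_{\rho,1}(T)\le\log M+1$ and $\mathcal E_{\rho,2}(T)\le C_2$, where $C_2$ is independent of $N$.
\end{lemma}

\begin{proof}
The function $r=\log\rho$ satisfies
\begin{equation}\label{req}
r_t+\ep u\cdot\nabla r+\tfrac34\ep^2(e^r-1)=-\tfrac34\ep F .
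\end{equation}
Let $\nu=3/(4e^2M)$. By \eqref{a1}, $\frac34\rho\ge\nu$ and $\frac34r(e^r-1)\ge\nu r^2$. Integration along characteristics and Lemma \ref{flux} give
\begin{equation}\label{rinf}
\begin{split}
\|r(t)\|_\infty&\le e^{-\nu\ep^2t}\log M+C\ep\int_0^te^{-\nu\ep^2(t-s)}G(s)\,ds\\
&\le e^{-\nu\ep^2t}\log M+C_N\delta^{1/2}.
\end{split}
\end{equation}
This proves the first claim.

Differentiate \eqref{req} in $x$ and multiply by $|\nabla r|^{q-2}\nabla r$ for $q=2,6$. We obtain
\[
Y'+\nu\ep^2Y\le C\ep\|\nabla u\|_\infty Y+C\ep G .
\]
By \eqref{F2}, Lemma \ref{log} and \eqref{rinf},
\[
\|\nabla u\|_\infty\le CG+\ep\eta+C_\eta\ep\big(e^{-\nu\ep^2t}+C_N\delta^{1/2}\big)\log(e+Y).
\]
First fix $\eta$ small, independently of $N$. Then take $\delta$ small and use $Y^2\le2N$. The terms containing $\ep\eta$ and $\delta^{1/2}$ are absorbed by the damping. Multiply by $Y$ and apply Young's inequality to the terms containing $G$. For $Z=e+Y^2$ this yields
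\[
Z'+\nu\ep^2Y^2\le C\big(\ep^2e^{-\nu\ep^2t}+G^2\big)Z\log Z .
\]
If $C_N\delta\le1$, the factor in parentheses has integral at most $\nu^{-1}+1$. Also $Z(0)\le C$. Hence $\log\log Z\le C$, and one more integration gives $\ep^2\int_0^TY^2dt\le C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr2}]
Choose $N\ge\max\{1,C_2\}$, larger than the bound on $Y(0)^2$ given by \eqref{d2}. Then choose $\delta$ small. Lemmas \ref{EU} and \ref{dens} show that \eqref{a1} implies \eqref{a2}.

The three functionals are continuous in $T$ and satisfy \eqref{a2} at $T=0$. So \eqref{a2} holds on the maximal interval of existence. By \eqref{en} and Lemma \ref{flux}, Lemma \ref{cont} applies on bounded intervals, and the solution is global.

Since $G\in L^2(0,\infty)$, the first line of \eqref{rinf} gives $\|r(t)\|_\infty\to0$. By \eqref{en} and \eqref{a2}, both $\|\nabla U\|_2^2$ and its time derivative are integrable on $(0,\infty)$. Thus $\|\nabla U\|_2\to0$, and $\|U\|_\infty^2\le C\|\nabla U\|_2\|\nabla^2U\|_2\to0$.
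\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{s4}

\begin{proof}[Proof of Theorem \ref{th1}]
It suffices to solve \eqref{sc} with $\ep=\bar\rho$ and data $(\varrho_0,u_0,\theta_0)$. Let $U^0=(u^0,\theta^0-1)$ be the solution in Proposition \ref{pr1}. Fix $M$ such that
\[
\frac2M\le\varrho_0\le\frac M2,\qquad\|\varrho_0-1\|_{H^2}+\sup_{t\ge0}\|U^0\|_2\le M-1,
\]
and let $\delta$ be given by Proposition \ref{pr2}. By \eqref{pr1e}, there is $T_0\le C\delta^{-2}$ with
\begin{equation}\label{T0}
\|\nabla U^0(T_0)\|_{H^1}\le\delta/2 .
\end{equation}
By \eqref{H2} and Lemma \ref{cont}, $\|U^0\|_{H^3}\le C$ on $[0,T_0]$. Here and below $C$ depends only on the quantities listed in the theorem.

Let $(\rho,U)$ be the maximal solution of \eqref{sc}, and put $W=U-U^0$. Fix $\eta\in(0,1)$ such that $\|W\|_{H^2}^2\le\eta$ implies $\|W\|_\infty\le\underline\theta/2$. Suppose that the solution exists on $[0,T]$, $T\le T_0$, and that
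\begin{equation}\label{bw}
\sup_{[0,T]}\|W\|_{H^2}^2+\int_0^T\|W\|_{H^3}^2dt\le\eta .
\end{equation}
The continuity equation gives
\[
\frac d{dt}\|\rho-1\|_{H^2}\le C\ep\|u\|_{H^3}(1+\|\rho-1\|_{H^2}),\qquad\|\rho_t\|_{H^1}\le C\ep\|\rho u\|_{H^2}.
\]
Integrating in time and interpolating between $H^1$ and $H^2$, we get
\begin{equation}\label{rc}
\|\rho-1\|_{H^2}\le\|\varrho_0-1\|_{H^2}+C\ep,\qquad\|\rho-\varrho_0\|_{\mathcal M}\le C\ep^{1/2}.
\end{equation}
In particular $M^{-1}\le\rho\le M$ for small $\ep$.

By \eqref{form}, $W_t-\mathcal A(\rho,\theta)\mathbb LW=h$, where
\begin{align*}
h={}&\big(\mathcal A(\rho,\theta)-\mathcal A(\varrho_0,\theta^0)\big)\mathbb LU^0+\ep\,\mathcal C(\rho,U)\nabla(\rho,U)\\
&+\mathcal B(\rho,\theta)(\nabla U,\nabla U)-\mathcal B(\varrho_0,\theta^0)(\nabla U^0,\nabla U^0).
\end{align*}
The differences of the coefficients are at most $C(\ep^{1/2}+\|W\|_{H^2})$ in $\mathcal M$. Therefore
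\[
\|h\|_{H^1}\le C\ep^{1/2}+C(1+\|W\|_{H^3})\|W\|_{H^2}.
\]
Since $W(0)=0$, Lemma \ref{lin} with $m=2$ and Gronwall's inequality improve the bound in \eqref{bw} to $C\ep$. For small $\ep$, continuity and Lemma \ref{cont} then show that the solution exists on $[0,T_0]$, with \eqref{rc} and $\|W\|_{H^2}^2\le C\ep$ there.

By \eqref{T0} and the choice of $M$, the state $(\rho,U)(T_0)$ satisfies \eqref{d2} for all $\ep\le\ep_0$, with a suitable $\ep_0\le\delta$. Proposition \ref{pr2}, applied from time $T_0$, gives global existence, the convergence as $t\to\infty$, and \eqref{bounds} for $t\ge T_0$. On $[0,T_0]$, the bounds \eqref{bounds} follow from Proposition \ref{pr1}, \eqref{bw} and \eqref{rc}. Uniqueness is contained in Lemma \ref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\mu=\theta^\alpha$, and let $(\rho,u,\theta)$ solve \eqref{sc} with $\ep=\bar\rho L\bar\theta^{\frac12-\alpha}$. Then
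\[
\big(\bar\rho\rho,\ \bar\theta^{1/2}u,\ \bar\theta\theta\big)\Big(\frac xL,\frac{\bar\theta^\alpha t}{\bar\rho L^2}\Big)
\]
solves \eqref{nsf}--\eqref{far}. For $0\le\alpha\le1$ the function $\mu$ is concave, so (i) follows from the preceding proof.

For (ii) take $L=1$. The rescaled data are $(\varrho_0,\bar\theta^{-1/2}u_0,1+\bar\theta^{-1}\phi_0)$. As $\bar\theta\to\infty$, both $\ep$ and $\|U(0)\|_{H^3}$ tend to zero. Hence Proposition \ref{pr2} applies from time $0$, with $M$ depending only on $\varrho_0$.
\end{proof}

\end{document}
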